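\documentclass[12pt]{amsart}
\usepackage{fullpage, amssymb, amsmath, amsthm}

\newcommand{\uhp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Admissible numerators and the critical case of neutral delay equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the characteristic roots of a linear neutral delay equation approach the imaginary axis from the left, they no longer determine whether the equation is stable. We settle this critical case for systems with commensurate delays, with no restriction on multiplicities. We obtain necessary and sufficient conditions for Lyapunov and asymptotic stability, in the supremum norm and in every $W^{1,\p}$ norm, and for $H^\infty$ and BIBO stability. The conditions are expressed through explicit ideals of numerators. For arbitrary delays we prove that stability in the Hilbert norm is equivalent to a Kreiss resolvent condition, and we determine when it survives perturbation of the delays.
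\end{abstract}
\maketitle

\section{Introduction}

Let $r\geq1$, and let $\mu,\eta$ be $n\times n$ matrices of complex measures on $[0,r]$ with $\mu(\{0\})=0$. The {\it neutral equation}
\begin{equation}\label{nde}
\frac{d}{dt}\big(v+\mu*v\big)(t)=(\eta*v)(t),\qquad t\geq0,
\end{equation}
defines a strongly continuous semigroup $S(t)$ on each of the spaces of initial segments
\[
X_\p=W^{1,\p}([-r,0],\C^n)\quad(1\leq\p<\infty),\qquad X_\infty=C([-r,0],\C^n);
\]
see \cite{HVL,Henry}. We write $\|S(t)\|_\p$ for its norm. With hats denoting Laplace transforms, the spectrum of the generator consists of the {\it roots}, that is, the zeros of the determinant of
\[
\Delta(s)=s(I+\hat\mu(s))-\hat\eta(s).
\]
The equation is {\it stable} in $X_\p$ if $\|S(t)\|_\p$ is bounded. By the theorem of Arendt--Batty and Lyubich--V\~u \cite{AB,LV}, it is asymptotically stable exactly when it is stable and has no imaginary root. It is therefore enough to discuss stability.

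A root with $\Re s>0$ rules out stability, and if all roots lie in a half-plane $\Re s\leq-\epsilon$ then solutions decay exponentially \cite{Henry}. The difficulty is the {\it critical case}, where infinitely many roots approach the imaginary axis or lie on it. Its study goes back to Hahn \cite{Hahn}. Examples of Gromova and Zverkin, Brumley, and Datko \cite{GZ,Brumley,Datko} show that unbounded solutions can occur. For a neutral term with one atom, Rabah, Sklyar and Rezounenko \cite{RSR} studied roots in the open left half-plane, working with a Hilbert space semigroup similar to the one on $X_2$. They proved stability when the unimodular eigenvalues of the neutral coefficient are simple, and instability when one of them has a Jordan block. In the remaining case they found that two equations with the same roots can behave differently, and no criterion was given; see also \cite{RSB}.

The input-output version of the problem is also incomplete. Criteria for $H^\infty$ stability were found by Partington and Bonnet \cite{PB} for one delay, and for commensurate delays in \cite{BFP,NBF}, under assumptions on the first terms in the expansions of the roots. Bounded-input bounded-output (BIBO) stability was decided for particular classes by Abusaksaka and Partington \cite{AP}. We know of no general criterion for either property, or for stability in the supremum norm.

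We obtain such criteria from an idea of Bickel, Knese, Pascoe and Sola \cite{BKPS2}. Near a smooth boundary zero of a stable polynomial $p$, they write the zero set as $y+\phi(x)=0$ and show that $\phi$ is real up to a term of even degree with non-negative imaginary part. From the real and imaginary parts of $\phi$ they read off the ideal of {\it admissible numerators}, the $q$ for which $q/p$ is bounded. If $1/s$ and $e^{-s}$ are regarded as independent variables, an entire chain of roots becomes one boundary zero, and each kind of stability has its own ideal of numerators.

The first step, which is valid for all delays, turns stability into a pointwise bound. We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$.

\begin{theorem}\label{thm:kreiss}
Let $\alpha\geq0$. Then $\|S(t)\|_2=O(t^\alpha)$ as $t\to\infty$ if and only if there is no root with $\Re s>0$ and
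\begin{equation}\label{kreiss}
\|(s+1)\Delta(s)^{-1}\|\lesssim1+(\Re s)^{-1-\alpha},\qquad\Re s>0.
\end{equation}
For every $\p\in[1,\infty]$, these conditions are necessary for $\|S(t)\|_\p=O(t^\alpha)$.
\end{theorem}

For $\alpha=0$ this is an analogue of the Kreiss matrix theorem, which fails for general Hilbert space semigroups \cite{EZ}. Earlier Hilbert space work on \eqref{nde} relies on Riesz bases of spectral subspaces or on functional models \cite{RSR,VLY}. Our proof instead adapts the argument of LeVeque and Trefethen \cite{LT} for matrices.

Now suppose that the delays are commensurate, and rescale time so that $\mu$ and $\eta$ are carried by the integers. The entries of $(s+1)\Delta^{-1}$, like the transfer functions of control theory, then have the form
\begin{equation}\label{G}
G(s)=\frac{q(s,e^{-s})}{p(s,e^{-s})},\qquad p,q\in\C[s,w],\quad\deg_sq\leq N=\deg_sp,\quad p_0(0)\neq0,
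\end{equation}
where $p_0(w)$ is the coefficient of $s^N$ in $p$. We assume that
\begin{equation}\label{H}
p(s,e^{-s})\text{ has only finitely many zeros with }\Re s>0.
\end{equation}
Coprime polynomials in two variables have finitely many common zeros, so \eqref{H} holds whenever $G$ is in lowest terms and analytic for $\Re s>0$. By Hurwitz's theorem, \eqref{H} implies that $p_0$ has no zeros in the unit disk $\D$.

Let $\tau=e^{-i\omega_0}$ be a zero of $p_0$ on the unit circle $\T$. Put $\omega_k=\omega_0+2\pi k$ and, for large $|k|$, $x_k=1/\omega_k$. Define germs in the ring $\C\{x,y\}$ of convergent power series by
\[
P(x,y)=x^Np(i/x-iy,\tau e^{iy}),\qquad Q(x,y)=x^Nq(i/x-iy,\tau e^{iy}).
\]
Then
\begin{equation}\label{sample}
G(i\omega_k-iy)=\frac{Q(x_k,y)}{P(x_k,y)},
\end{equation}
and the right half-plane in $s$ corresponds to the upper half-plane $\uhp$ in $y$. Up to a unit, $P$ is a product of factors $y+\phi(x)$, where the {\it branches} $\phi$ are convergent Puiseux series vanishing at $0$. Each branch gives a chain of zeros $s_k=i\omega_k+i\phi(x_k)$ of $p(s,e^{-s})$.

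\begin{prop}\label{prop:phi}
Assume \eqref{H}. Each branch $\phi$ has one of two forms:
\begin{itemize}
\item $\phi(x)=A(x)+cx^K+o(x^K)$, where $K\geq2$ is an even integer, $\Im c>0$, and $A$ is a real polynomial of degree less than $K$;
\item $\phi\in\R\{x\}$, in which case we set $A=\phi$ and $K=\infty$.
\end{itemize}
\end{prop}

This corresponds to \cite[Proposition 1.2]{BKPS2} and to the Puiseux factorization in \cite{BKPS1}. One difference will matter: here $x$ is only tested on the real line, and $A$ can vanish identically even when $K$ is finite.

Sort the branches at $\tau$ into {\it classes} according to the pair $(A,K)$. Suppose the $j$th class has data $(A_j,K_j)$ and contains $M_j$ branches, counted with multiplicity. Let $P_j$ be the product of its factors $y+\phi$. Puiseux conjugates belong to the same class, so $P_j\in\C\{x\}[y]$. For exponents $\nu_j\in\{0,1,\dots,\infty\}$, with the convention $x^\infty=0$, define the ideal
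\[
\I_\tau(\nu)=(P)+\sum_jx^{\nu_j}\frac{P}{P_j}\,\big(y+A_j(x),\,x^{K_j}\big)^{M_j-1}\subset\C\{x,y\}.
\]
We write $\I_\tau(0)$, $\I_\tau(K)$ and $\I_\tau(K+1)$ for the choices $\nu_j=0$, $\nu_j=K_j$ and $\nu_j=K_j+1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose \eqref{nde} has integer delays and no root with $\Re s>0$. Take $p=\det\Delta$, and let $\tau$ range over the zeros of $p_0$ on $\T$.
\begin{itemize}
\item[(a)] The equation is stable in $X_2$ if and only if the imaginary poles of $\Delta^{-1}$ are simple and $Q\in\I_\tau(0)$ for every $\tau$ and every entry $q$ of $(s+1)\adj\Delta$.
\item[(b)] Let $\p\in[1,\infty]$, $\p\neq2$. The equation is stable in $X_\p$ if and only if it is stable in $X_2$ and $A_j\equiv0$ for every class at every $\tau$.
\item[(c)] Suppose the equation is stable in $X_2$ and some $A_j\not\equiv0$. Let $m$ be the smallest order of vanishing at $0$ among all the $A_j$, at all $\tau$. Then for $1\leq\p\leq\infty$,
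\[
\|S(t)\|_\p\asymp t^{|1/2-1/\p|/(m+1)},\qquad t\geq1.
\]
\end{itemize}
\end{theorem}

The extra condition in (b) says that the roots approach the points $i\omega_k$ non-tangentially, in the sense that $|s_k-i\omega_k|\lesssim|\Re s_k|$.

\begin{example}\label{ex:scalar}
Consider $\dot v(t)-\dot v(t-1)+av(t)+bv(t-1)=0$ with $a,b$ real and $a>|b|$. The characteristic function is
\[
\delta_{a,b}(s)=s+a-(s-b)e^{-s}.
\]
It has no zeros with $\Re s\geq0$, because $|s+a|>|s-b|$ there. At $\tau=1$ there is one branch,
\[
\phi(x)=(a+b)x+\tfrac i2(a^2-b^2)x^2+O(x^3),
\]
and $\I_1(0)$ is the whole ring. The equation is asymptotically stable in $X_2$ and unstable in every other $X_\p$. In the supremum norm, $\|S(t)\|_\infty\asymp t^{1/4}$. $\quad\diamond$
\end{example}

The exponent for $m=1$ is the one found in \cite{MSZ} for the powers of the identity minus the Volterra operator. Our proof of (c) combines Carlson's inequality with van der Corput's estimate, as is done for difference schemes in \cite{BTW}.

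We turn to input-output stability. A function \eqref{G} is the Laplace transform of a locally finite measure $g$ on $[0,\infty)$. It is {\it $H^\infty$ stable} if it is bounded and analytic for $\Re s>0$, and {\it BIBO stable} if $g$ has finite total variation.

\begin{theorem}\label{thm:io}
Let $G$ satisfy \eqref{G} and \eqref{H}.
\begin{itemize}
\item[(a)] $G$ is $H^\infty$ stable if and only if it has no pole with $\Re s\geq0$ and $Q\in\I_\tau(K)$ for every $\tau$.
\item[(b)] $G$ is BIBO stable if and only if it has no pole with $\Re s\geq0$ and $Q\in\I_\tau(K+1)$ for every $\tau$.
\end{itemize}
In particular, if $\deg_sq<N$, then $G$ is BIBO stable if and only if $(s+1)G$ is $H^\infty$ stable.
\end{theorem}

Part (a) is the counterpart for delay systems of the description of bounded rational functions on the bidisk in \cite{BKPS1,Kollar}. As a check, take the functions $(s+1)^{-l}(s+1+se^{-s})^{-1}$ from \cite{PB}. They have one branch, with $K=2$, and $Q=x^{l+1}$. We recover $H^\infty$ stability exactly for $l\geq1$ and BIBO stability exactly for $l\geq2$, the latter being a result of \cite{AP}.

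\begin{remark}
If $p(s,e^{-s})$ has no imaginary zeros, every $K_j$ is finite. By Lemma \ref{lem:ideal} below, each of our three ideals then contains a power of $x$. It also contains $P$, and hence a power of $(x,y)$. Membership is thus a finite set of linear conditions on the coefficients of $q$.
\end{remark}

For incommensurate delays, stability can depend on Diophantine properties of the delays (Example \ref{ex:dio}). One then asks for stability that survives small changes of the delays. For exponential stability this is classical \cite[Chapter 9]{HVL}, and the next theorem covers the critical case. Let $D,B$ be matrix polynomials in $d$ variables with $D(0)=I$. For $h\in(0,\infty)^d$ consider the equation with
\[
\Delta_h(s)=sD(w)-B(w),\qquad w=(e^{-h_1s},\dots,e^{-h_ds}).
\]

\begin{theorem}\label{thm:robust}
Suppose $\det\Delta_{h^0}$ has no zeros with $\Re s\geq0$. The equation is stable in $X_2$ for all $h$ in a neighborhood of $h^0$ if and only if, uniformly for small real $x$,
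\begin{equation}\label{poly}
\big\|(D(w)+ixB(w))^{-1}\big\|\lesssim\frac1{1-\max_j|w_j|},\qquad w\in\D^d.
\end{equation}
If $\det D$ has non-zero gradient at each of its zeros on $\T^d$, then \eqref{poly} holds if and only if $\det(D+ixB)$ has no zeros in $\D^d$ for all small real $x$.
\end{theorem}

For incommensurate delays we do not obtain a criterion for BIBO stability, or for stability in $X_\p$ with $\p\neq2$.

Section \ref{sec:ex} applies the criteria to three systems. Section \ref{sec:I} proves Theorems \ref{thm:kreiss} and \ref{thm:robust}. Section \ref{sec:II} proves Proposition \ref{prop:phi} and Theorems \ref{thm:main} and \ref{thm:io}.

\section{Some more involved examples}\label{sec:ex}

The first example belongs to the case left undecided in \cite{RSR}. It extends an example from \cite{RSB}, where the two diagonal entries are equal.

\begin{example}
With the notation of Example \ref{ex:scalar}, let $a_j>|b_j|$, $c\neq0$, and
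\[
\Delta=\begin{pmatrix}\delta_{a_1,b_1}&-c\\0&\delta_{a_2,b_2}\end{pmatrix}.
\]
Up to units, the non-zero germs $Q$ are $y+\phi_1$, $y+\phi_2$ and $x$. If $a_1+b_1\neq a_2+b_2$, there are two classes and
\[
\I_1(0)=(y+\phi_1,y+\phi_2)=(x,y).
\]
The equation is then asymptotically stable in $X_2$. If $a_1+b_1=a_2+b_2$, there is one class and
\[
\I_1(0)=(y+(a_1+b_1)x,\,x^2).
\]
This ideal does not contain $x$, so the equation is unstable in every $X_\p$. That includes the case $a_1\neq a_2$, where all large roots are simple. $\quad\diamond$
\end{example}

\begin{example}
Asymptotic stability in the supremum norm does occur in the critical case. Let
\[
\Delta(s)=\begin{pmatrix}s+1&-1\\e^{-s}&(s+1)(1+e^{-s})\end{pmatrix}.
\]
The roots solve $e^s+1=-(s+1)^{-2}$. Suppose a root has $\Re s\geq0$. Then $|e^s+1|\leq1$, so $|\Im s|>\pi/2$. This improves the bound to $|e^s+1|<1/3$, so $\Re s<1/3$ and $|\Im s|>2$. Hence $\Re\big((s+1)^2\big)<-1/2$, which gives $|e^s|=|1+(s+1)^{-2}|<1$, a contradiction.

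At $\tau=-1$ the only branch is $\phi(x)=ix^2+O(x^3)$, so $A\equiv0$. The equation is asymptotically stable in every $X_\p$, although $\Re s_k\to0$. $\quad\diamond$
\end{example}

\begin{example}\label{ex:dio}
For $h>0$ let $\delta_h(s)=s+h-se^{-hs}$, which has no zeros with $\Re s\geq0$, and let
\[
\Delta=\begin{pmatrix}\delta_1&-1\\0&\delta_h\end{pmatrix}.
\]
We claim that this equation is stable in $X_2$ if and only if $h$ is badly approximable, meaning that $\inf_{k\geq1}k\dist(kh,\Z)>0$.

The large zeros of $\delta_h$ are $s_{h,l}=i(\omega+1/\omega)+O(\omega^{-2})$ with $\omega=2\pi l/h$, $l\in\Z$. Let $d_h(s)$ be the distance from $s$ to the zeros of $\delta_h$. For large $s$ with $\sigma=\Re s$ positive and bounded, we have $|\delta_h(s)|\asymp|s|d_h(s)$ and $d_h(s)\geq\sigma$. So the diagonal entries of $(s+1)\Delta^{-1}$ satisfy \eqref{kreiss} with $\alpha=0$. The corner entry does so if and only if
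\begin{equation}\label{dio}
\sigma\lesssim|s|\,d_1(s)\,d_h(s).
\end{equation}
For neighboring zeros of the two functions,
\[
|s_{1,k}-s_{h,l}|=(2\pi+o(1))\,|k-l/h|+O(k^{-2}).
\]
If $h$ is badly approximable, then $\max(d_1,d_h)\gtrsim1/|s|$ and \eqref{dio} follows. Otherwise $|s_{1,k}-s_{h,l}|=o(1/k)$ along a sequence with $k\to\infty$. Testing \eqref{dio} at $s=s_{1,k}+\epsilon/k$ then gives $\epsilon\lesssim\epsilon^2$ for every $\epsilon>0$, which is false.

Thus the equation is stable for $h=\sqrt2$ and unstable for almost every $h$. Deciding the case $h=\sqrt[3]2$ amounts to a well-known open problem on continued fractions. $\quad\diamond$
\end{example}

\section{Proofs, part I: arbitrary delays}\label{sec:I}

In this section $s=\sigma+i\omega$ and $G(s)=(s+1)\Delta(s)^{-1}$. The function $\Delta(s)/(s+1)-I$ is the transform of a finite measure on $[0,\infty)$ with no atom at $0$. For large $\sigma_0\geq1$, this measure has norm less than $1/2$ with respect to the weight $e^{-\sigma_0t}$. A Neumann series gives $G=\hat g$ for a matrix measure $g$ with $\int e^{-\sigma_0t}d|g|<\infty$. In particular, $G$ is bounded for $\sigma\geq\sigma_0$. Set
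\[
\gamma_\p(t)=\sup\big\{\|g*u\|_{L^\p[t,t+1]}:u\in C_c^\infty((0,1),\C^n),\ \|u\|_{L^\p}\leq1\big\}.
\]

\begin{lemma}\label{lem:gain}
For $\alpha\geq0$ and $1\leq\p\leq\infty$, we have $\|S(t)\|_\p=O(t^\alpha)$ if and only if $\gamma_\p(t)=O(t^\alpha)$.
\end{lemma}

\begin{proof}
Let $Lv=(v+\mu*v)'-\eta*v$ and $\rho(t)=e^{-t}1_{t>0}$. On distributions supported in a right half-line, $L$ has inverse $u\mapsto\rho*g*u$.

Assume the bound on $S$, and let $u\in C_c^\infty(0,1)$. If $\p<\infty$, put $v=\rho*g*u$, so that $g*u=v+v'$. If $\p=\infty$, put $v=g*u$. In both cases $v$ solves \eqref{nde} for $t\geq1$, and its segment on $[1-r,1]$ has $X_\p$ norm $\lesssim\|u\|_{L^\p}$. This gives the bound on $\gamma_\p$.

Now assume the bound on $\gamma_\p$. By translation, a partition of unity and density, it extends to all $u\in L^\p$ supported in a fixed compact interval, where $u$ is required to be continuous if $\p=\infty$. Convolution with $\rho$ preserves such bounds. Let $v$ be a solution with initial norm $1$. Choose a smooth $\chi$ equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. Then $u=L(\chi v)$ is supported in $[0,r+1]$.

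If $\p<\infty$, then $\|u\|_{L^\p}\lesssim1$, and the bound on $v$ follows from $\chi v=\rho*g*u$ and $(\chi v)'=g*u-\chi v$. If $\p=\infty$, put $f=\chi v+\mu*(\chi v)$ and take $\chi_1\in C_c^\infty$ equal to $1$ near $[0,r+1]$. Then $u=\chi_1u=u_1+u_1'+u_2$, where
\[
u_1=\chi_1f,\qquad u_2=-(\chi_1+\chi_1')f-\chi_1\cdot(\eta*(\chi v))
\]
are continuous and $O(1)$. The bound follows from $\chi v=g*u_1+\rho*g*u_2$.
\end{proof}

\begin{lemma}\label{lem:var}
Suppose there is no root with $\Re s>0$. Uniformly for $k\in\Z$ and $0<\sigma\leq1$,
\[
\int_k^{k+1}\|G'(\sigma+i\omega)\|\,d\omega\lesssim1+\sup_{\omega\in\R}\|G(\sigma+i\omega)\|.
\]
\end{lemma}

\begin{proof}
The entire functions $f_k(z)=(1+|k|)^{-n}\det\Delta(ik+z)$ are locally uniformly bounded, and $|f_k(\sigma_0)|\gtrsim1$. They form a normal family that does not have $0$ as a limit. By compactness and Hurwitz's theorem, there are $N_0$ and $c>0$ such that every $f_k$ has at most $N_0$ zeros in $|z|\leq4$ and satisfies $|f_k|\geq c$ on some circle $|z|=r_k\in[3,4]$. By Cramer's rule, $G(ik+z)$ is uniformly bounded on these circles.

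Inside the circle, each entry of $G(ik+z)$ is the sum of its principal parts and of its Cauchy integral over the circle. The Cauchy integral and its derivative are uniformly bounded for $|z|\leq2$. The principal parts add up to a rational function of degree at most $N_0$. On a line segment, the real and imaginary parts of such a function have $O(N_0)$ intervals of monotonicity. Its variation on the segment is therefore at most a constant times its supremum there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kreiss}]
Suppose $\|S(t)\|_\p=O(t^\alpha)$. There is no root with $\sigma>0$, since it would give an exponentially growing solution. Fix a non-zero $\psi\geq0$ in $C_c^\infty(0,1)$, and let $u(t)=\psi(t)e^{i\omega t}\xi$ for a unit vector $\xi$. By Lemma \ref{lem:gain}, the Laplace transform of $g*u$ converges in the right half-plane, and for $0<\sigma\leq\sigma_0$ it is $O(\sigma^{-1-\alpha})$ uniformly in $\omega$ and $\xi$. By analytic continuation its value at $\sigma+i\omega$ is $\hat\psi(\sigma)G(\sigma+i\omega)\xi$. Since $\hat\psi(\sigma)\gtrsim1$, we obtain \eqref{kreiss}.

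Conversely, assume the conditions of the theorem. We estimate one entry of $g$ at a time. Let $t\geq1$, $\sigma=1/t$, and $u,u_1\in C_c^\infty(0,1)$. Since $G$ is bounded for $\Re s\geq\sigma$, Laplace inversion gives
\[
\int_0^1(g*u)(t+t')u_1(t')\,dt'=\frac e{2\pi}\int_\R G(\sigma+i\omega)\Psi(\omega)e^{i\omega t}\,d\omega,
\]
where $\Psi(\omega)=\hat u(\sigma+i\omega)\,\hat u_1(-\sigma-i\omega)$. By Cauchy--Schwarz and Plancherel,
\[
\sum_{k\in\Z}\sup_{[k,k+1]}|\Psi|\leq\|\Psi\|_{L^1}+\|\Psi'\|_{L^1}\lesssim\|u\|_{L^2}\|u_1\|_{L^2}.
\]
Integrate by parts once, and apply Lemma \ref{lem:var} on each interval $[k,k+1]$. The result is
\[
\gamma_2(t)\lesssim\frac1t\Big(1+\sup_{\Re s=1/t}\|G(s)\|\Big)\lesssim t^\alpha.
\]
Lemma \ref{lem:gain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:robust}]
Write $W_x=D+ixB$. The number $\sigma_0$ can be chosen uniformly for $h$ near $h^0$. For $0<\sigma\leq\sigma_0$ and $x=1/\omega$,
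\begin{equation}\label{freeze}
s^{-1}\Delta_h(s)=W_x(e^{-h_1s},\dots,e^{-h_ds})+O(\sigma/\omega^2).
\end{equation}
If \eqref{poly} holds, a Neumann series gives $\|s\Delta_h(s)^{-1}\|\lesssim1/\sigma$ for $|\omega|\geq\Omega$, with $\Omega$ independent of $h$ near $h^0$. By continuity, the rectangle $0\leq\sigma\leq\sigma_0$, $|\omega|\leq\Omega$ contains no root when $h$ is close to $h^0$. Theorem \ref{thm:kreiss} gives stability.

Conversely, suppose the equation is stable for all $h$ near $h^0$. By Theorem \ref{thm:kreiss}, a neighborhood of $h^0$ is covered by the relatively closed sets
\[
\big\{h:\ l\,|\Delta_h(s)\xi|\geq|s+1|\min(\sigma,1)|\xi|\text{ whenever }\sigma>0,\ \xi\in\C^n\big\},\qquad l=1,2,\dots
\]
By Baire's theorem one of them contains a ball, say with center $h^*$. Given a large $|\omega|$ and $\zeta\in\T^d$, choose $h=h^*+O(1/|\omega|)$ with $e^{-i\omega h_j}=\zeta_j$ for all $j$. Replacing $e^{-h_js}$ by $e^{-\sigma h_j^*}\zeta_j$ in \eqref{freeze} makes an error $O(\sigma/|\omega|)$. Hence, for all small real $x\neq0$ and all $0<\sigma\leq\sigma_0$, we have $\|W_x^{-1}\|\leq C/\sigma$ on the distinguished boundary of
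\[
\Pi_\sigma=\{w:|w_j|\leq e^{-\sigma h_j^*}\text{ for all }j\}.
\]
Consider the set of $\sigma\in(0,\sigma_0]$ for which $W_x$ is invertible on all of $\Pi_\sigma$. It is open. It contains $\sigma_0$, provided $\sigma_0$ was chosen large and $x$ is small. For $\sigma$ in this set, the maximum principle gives $\|W_x^{-1}\|\leq C/\sigma$ on $\Pi_\sigma$, so the set is also closed. It is therefore all of $(0,\sigma_0]$. This proves \eqref{poly} for $x\neq0$, and the case $x=0$ follows by continuity.

For the last assertion, \eqref{poly} certainly implies that $\det W_x$ has no zeros in $\D^d$. Assume the latter, and let $\tau\in\T^d$ be a zero of $\det D$. By \cite[Proposition 1.2]{BKPS2}, if $\phi$ is analytic, $\phi(0)=0$, and $y+\phi$ has no zeros near $0$ in the product of upper half-planes, then $\nabla\phi(0)$ has non-negative entries. So the gradient of $\theta\mapsto\det D(\tau_1e^{i\theta_1},\dots,\tau_de^{i\theta_d})$ at $0$ is a non-zero multiple of a non-negative vector. In particular, the derivative in the direction $(1,\dots,1)$ is not zero. For $(x,y,\zeta)$ near $(0,0,\tau)$ it follows that $\det W_x(e^{iy}\zeta)$ is a unit times $y+\phi(x,\zeta)$. Here $\Im\phi\geq0$ for real $x$ and $\zeta\in\T^d$, and hence $|\det W_x(e^{iy}\zeta)|\gtrsim\Im y$. By compactness, $|\det W_x(\varrho\zeta)|\gtrsim1-\varrho$ for small real $x$, all $\zeta\in\T^d$, and $\varrho<1$ close to $1$. Cramer's rule and the maximum principle give \eqref{poly}.
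\end{proof}

\section{Proofs, part II: commensurate delays}\label{sec:II}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
Write $\phi(x)=\sum_\lambda c_\lambda x^\lambda$. Its determinations on the two real half-lines are
\[
\sum_\lambda c_\lambda e^{i\pi l\lambda}|x|^\lambda,\qquad l\in\Z,
\]
with $l$ even for $x>0$ and odd for $x<0$. By \eqref{H}, each has non-negative imaginary part at all small $x_k$ of the appropriate sign.

Suppose $\phi\notin\R\{x\}$. Let $K$ be the least exponent with $c_K\neq0$ for which $K\notin\Z$ or $c_K\notin\R$. The earlier terms are real in every determination, so $\Im(c_Ke^{i\pi lK})\geq0$ for all $l$. If $e^{i\pi K}\neq1$, these numbers sum to zero over a period in $l$, and so they all vanish. Then $c_K$ and $e^{i\pi K}$ are both real, contrary to the choice of $K$. Hence $K$ is an even integer and $\Im c_K>0$.
\end{proof}

Fix $\tau$. The polynomials $P_j$ are pairwise coprime over the field $\C\{x\}[1/x]$. Weierstrass division followed by partial fractions gives
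\begin{equation}\label{pf}
\frac QP=H+\sum_jF_j,\qquad F_j=\frac{Q_j}{P_j},
\end{equation}
where $H\in\C\{x,y\}$ and $Q_j$ is a polynomial in $y$ over that field, of degree less than $M_j$. The decomposition is unique, because for small $x\neq0$ the function $F_j(x,\cdot)$ is the sum of the principal parts of $Q/P$ at the zeros of $P_j(x,\cdot)$.

When a single class is under discussion we drop the index from $A_j,K_j,M_j$ and put $Y=y+A(x)$. By Proposition \ref{prop:phi},
\begin{equation}\label{Pj}
P_j=Y^M+\sum_{l=1}^Ma_l(x)x^{lK}Y^{M-l},\qquad a_l\in\C\{x\}.
\end{equation}
Let $V_j$ be the $\C\{x\}$-module spanned by $Y^{M-1},x^KY^{M-2},\dots,x^{(M-1)K}$. If $K=\infty$, only the first generator remains.

\begin{lemma}\label{lem:ideal}
We have $Q\in\I_\tau(\nu)$ if and only if $Q_j\in x^{\nu_j}V_j$ for all $j$.
\end{lemma}

\begin{proof}
The condition is sufficient by \eqref{pf}. By \eqref{Pj}, multiplication by $Y$ maps $V_j$ into $V_j+(P_j)$. Every germ is congruent modulo $P_j$ to a polynomial in $Y$ over $\C\{x\}$. So $V_j+(P_j)$ is an ideal, and it contains $(Y,x^K)^{M-1}$. If $Q\in\I_\tau(\nu)$, we therefore obtain a decomposition \eqref{pf} whose numerators lie in $x^{\nu_j}V_j$. By uniqueness these numerators are the $Q_j$.
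\end{proof}

Suppose $K<\infty$ and $Q_j\neq0$, and let $\kappa\in\Z$ be the largest integer with $Q_j\in x^\kappa V_j$. Substituting $Y=x^K\zeta$ gives
\begin{equation}\label{blow}
F_j(x,-A(x)+x^K\zeta)=x^{\kappa-K}\frac{\tilde Q(x,\zeta)}{\tilde P(x,\zeta)}.
\end{equation}
Here $\tilde P,\tilde Q\in\C\{x\}[\zeta]$, the polynomial $\tilde P$ is monic of degree $M>\deg\tilde Q$, and $\tilde Q(0,\cdot)\not\equiv0$. The zeros of $\tilde P(0,\cdot)$ are the numbers $-c$ from Proposition \ref{prop:phi}, so they lie in the open lower half-plane.

\begin{prop}\label{prop:local}
Consider $G(i\omega_k-iy)$ for large $|k|$ and small $y\in\uhp$.
\begin{itemize}
\item[(a)] It is $O(1/\Im y)$ if and only if $Q\in\I_\tau(0)$.
\item[(b)] It is bounded if and only if $Q\in\I_\tau(K)$.
\item[(c)] If it has a finite limit as $|k|\to\infty$ and $y\to0$, then $Q\in\I_\tau(K+1)$.
\end{itemize}
\end{prop}

\begin{proof}
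We use \eqref{sample} and Lemma \ref{lem:ideal} throughout. Let $x\neq0$ be small and real, and let $y\in\uhp$. If $K$ is finite then it is even, so $\zeta=Y/x^K\in\uhp$, and \eqref{blow} gives
\[
|F_j(x,y)|\lesssim\frac{|x|^\kappa}{x^K+|Y|}.
\]
This is $O(1/\Im y)$ when $\kappa\geq0$ and $O(1)$ when $\kappa\geq K$. If $K=\infty$, the ideal condition in (a) says that $F_j=c(x)/Y$ with $c\in\C\{x\}$, and the one in (b) says that $F_j=0$. Thus the ideal conditions in (a) and (b) are sufficient.

For the remaining implications, first take a class with $K=\infty$ and write $F_j=\sum_{l=1}^Mc_l(x)Y^{-l}$. For fixed $x=x_k$, the other terms of \eqref{pf} are analytic near the real point $y=-A(x_k)$. Approach this point vertically. The bound in (a) gives $c_l(x_k)=0$ for $l\geq2$ and $c_1(x_k)=O(1)$. The hypothesis of (b) or (c) gives $c_l(x_k)=0$ for all $l$. Since the $c_l$ are meromorphic at $0$, the required conditions on $Q_j$ follow.

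Now take a class with $K<\infty$ and $Q_j\neq0$. For $\zeta\in\uhp$ consider the Laurent expansion
\[
x^K\frac QP(x,-A(x)+x^K\zeta)=\sum_\lambda R_\lambda(\zeta)x^\lambda.
\]
We claim that $R_\kappa$ is not constant. The term $H$ contributes polynomials in $\zeta$ to the coefficients. For a branch $\phi$ outside the class, either $\phi-A$ has order less than $K$, or $\phi-A=cx^K+o(x^K)$ with $c$ real. The leading coefficient in $x$ of $x^K\zeta+\phi-A$ is accordingly a non-zero constant or $\zeta+c$. So the other classes contribute rational functions of $\zeta$ with only real poles. By \eqref{blow}, the contribution of $F_j$ to $R_\kappa$ is $\tilde Q(0,\zeta)/\tilde P(0,\zeta)$, which has a pole in the lower half-plane. That pole cannot cancel, and the claim follows.

Let $x=x_k\to0$ with $\zeta$ fixed, and note that $\Im y=x^K\Im\zeta$. The bound in (a) forces $R_\lambda=0$ for $\lambda<0$, so $\kappa\geq0$. Boundedness forces $R_\lambda=0$ for $\lambda<K$, so $\kappa\geq K$. A limit forces in addition that $R_K$ is constant, so $\kappa\geq K+1$.
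\end{proof}

We next pass to the time domain. For large $\Re s$, expand $G$ as a power series in $1/s$ and $e^{-s}$. This shows that $G=\hat g$, where $g$ is the sum of a locally integrable function and an atomic measure on the integers. The atomic part has transform $G_\infty(e^{-s})$, where $G_\infty=q_0/p_0$ and $q_0$ is the coefficient of $s^N$ in $q$.

Choose $\beta>0$ so that $p_0$ has no zeros with $1<|w|\leq e^\beta$ and $p(s,e^{-s})$ has none with $\Re s=-\beta$. Fix a small $\epsilon\in(0,\beta)$. For $\Re s\geq-\beta$ and $s$ large we have $s^{-N}p(s,e^{-s})=p_0(e^{-s})+O(1/|s|)$. Hence, with $\tau$ and $k$ varying,
\begin{equation}\label{outside}
G\text{ is bounded for }\Re s\geq-\beta\text{ outside a bounded set and the disks }|s-i\omega_k|<\epsilon.
\end{equation}

\begin{lemma}\label{lem:time}
Suppose $Q\in\I_\tau(\nu)$ at every $\tau$. As a distribution on $(0,\infty)$, the measure $g$ is the sum of a finite measure, finitely many residues of $G(s)e^{st}$, and one series
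\begin{equation}\label{series}
\sum_{|k|\geq k_0}b(x_k,t)e^{i\omega_kt},\qquad b(x,t)=x^{\nu_j}e^{itA(x)}E(x,tx^K),
\end{equation}
for each class with $\nu_j<\infty$. For small real $x$ and $t\geq0$, the function $E(x,t)$ and its first derivatives are $O(e^{-ct})$, for some $c>0$.
\end{lemma}

\begin{proof}
For a test function $u$ and large $\sigma_0$,
\[
\int u\,dg=\frac1{2\pi i}\int_{\Re s=\sigma_0}G(s)\hat u(-s)\,ds.
\]
By \eqref{outside} and the rapid decay of $\hat u$, we may move the contour to $\Re s=-\beta$ and collect the residues. On the new line $G_\infty(e^{-s})$ is smooth and periodic. The difference $G(s)-G_\infty(e^{-s})$ and its derivative are $O(1/|s|)$ there, hence square integrable. So on this line $G$ is the Fourier transform of a finite measure. The line contributes $e^{-\beta t}$ times that measure, which is finite on $(0,\infty)$.

For large $|k|$, by \eqref{sample} and \eqref{pf}, the residues of $G(s)e^{st}$ in the disk about $i\omega_k$ add up to
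\[
-ie^{i\omega_kt}\sum_j\sum_y\Res_y\big(F_j(x_k,y)e^{-ity}\big).
\]
Classes with $F_j=0$ contribute nothing. For any other class with $K<\infty$, formula \eqref{blow} gives \eqref{series} with
\[
E(x,t)=-\frac{x^{\kappa-\nu_j}}{2\pi}\oint\frac{\tilde Q(x,\zeta)}{\tilde P(x,\zeta)}e^{-it\zeta}\,d\zeta.
\]
The contour is a fixed curve in the open lower half-plane around the zeros of $\tilde P(0,\cdot)$, and $\kappa\geq\nu_j$. The bounds on $E$ follow. If $K=\infty$, then $F_j=x^{\nu_j}c_1(x)/Y$ with $c_1\in\C\{x\}$. Since $x^K=0$, we may take $E(x,t)=-ic_1(x)e^{-t}$.
\end{proof}

We will use two elementary inequalities. The functions $e^{i\omega_kt}$ are orthonormal on every unit interval. Writing $c_k(t)=c_k(T)+\int_T^tc_k'$ and using Minkowski's inequality, we get
\begin{equation}\label{slow}
\Big\|\sum_kc_k(t)e^{i\omega_kt}\Big\|_{L^2(J)}\lesssim\|c(T)\|_{\ell^2}+\sup_{t\in J}\|c'(t)\|_{\ell^2}
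\end{equation}
for intervals $J\ni T$ of length at most $4$. The second is Carlson's inequality,
\begin{equation}\label{carlson}
\Big\|\sum_kc_ke^{2\pi ikt}\Big\|_{L^1[-1/2,1/2]}\lesssim\|c\|_{\ell^2}^{1/2}\|\nabla c\|_{\ell^2}^{1/2},\qquad(\nabla c)_k=c_{k+1}-c_k.
\end{equation}
It follows from Cauchy--Schwarz and Parseval after splitting the integral at $|t|=\|\nabla c\|_{\ell^2}/\|c\|_{\ell^2}$.

\begin{proof}[Proof of Theorem \ref{thm:io}]
Either kind of stability excludes poles with $\Re s\geq0$, so assume there are none. Part (a) follows from \eqref{outside} and Proposition \ref{prop:local}(b).

Suppose $g$ is a finite measure. Its atomic part is finite, so $G_\infty$ is continuous on $\overline\D$. Its other part is integrable, so $G(s)-G_\infty(e^{-s})\to0$ as $s\to\infty$ in the right half-plane, by the Riemann--Lebesgue lemma. Thus $G(i\omega_k-iy)\to G_\infty(\tau)$ as $|k|\to\infty$ and $y\to0$ in $\uhp$. Proposition \ref{prop:local}(c) gives $Q\in\I_\tau(K+1)$.

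Conversely, apply Lemma \ref{lem:time} with $\nu_j=K_j+1$. The finitely many residues decay exponentially, and only classes with finite $K$ give a series. For such a class,
\[
|b|+|\partial_tb|\lesssim|x|^{K+1}e^{-ctx^K}.
\]
By \eqref{slow}, the part of \eqref{series} with $R\leq|k|<2R$ has norm in $L^1(0,\infty)$ at most a constant times
\[
\sum_{T=0}^\infty R^{1/2}R^{-K-1}e^{-c'TR^{-K}}\lesssim R^{-1/2}.
\]
Summing over dyadic $R$ shows that $g$ is finite. This proves (b).

Finally, if $\deg_sq<N$ then $Q=xQ_1$ with $Q_1\in\C\{x,y\}$, and the germ attached to $(s+1)q$ is a unit times $Q_1$. By Lemma \ref{lem:ideal}, $Q_1\in\I_\tau(K)$ if and only if $xQ_1\in\I_\tau(K+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=(s+1)\Delta^{-1}$. The bound \eqref{kreiss} with $\alpha=0$ holds on bounded sets exactly when the imaginary poles are simple. By \eqref{outside} and Proposition \ref{prop:local}(a), it holds for large $s$ exactly when all the germs $Q$ lie in the ideals $\I_\tau(0)$. So (a) follows from Theorem \ref{thm:kreiss}.

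Theorem \ref{thm:kreiss} also shows that stability in any $X_\p$ implies stability in $X_2$. Assume from now on that the equation is stable in $X_2$. Put $\theta=|1/2-1/\p|$, and set $m=\infty$ if all $A_j$ vanish. Parts (b) and (c) will follow from the upper bound $\|S(t)\|_\p\lesssim t^{\theta/(m+1)}$ and the matching lower bound for finite $m$.

\smallskip
{\it The upper bound.} We show that
\begin{equation}\label{tv}
|g|([T-1,T+1])\lesssim T^{1/(2m+2)},\qquad T\geq2.
\end{equation}
This bounds the operator $u\mapsto g*u$ from $L^\p[0,1]$ to $L^\p[T,T+1]$ for $\p=1$ and $\p=\infty$. For $\p=2$ its norm is $O(1)$ by Lemma \ref{lem:gain}. The Riesz--Thorin theorem then gives $\gamma_\p(T)\lesssim T^{\theta/(m+1)}$, and Lemma \ref{lem:gain} gives the upper bound.

Apply Lemma \ref{lem:time} with $\nu=0$ to each entry of $G$. The finitely many residues are bounded for $t>0$, so it suffices to consider one series \eqref{series} on $(T-2,T+2)$. Since $|\partial_tb|\lesssim|x|$, inequality \eqref{slow} shows that replacing $b(x_k,t)$ by $b(x_k,T)$ changes the series by $O(1)$ in $L^2$. Define
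\[
c_k=b(x_k,T)-E(0,0)\quad(|k|\geq k_0),\qquad c_k=-E(0,0)\quad(|k|<k_0).
\]
A series with constant coefficients is a Dirac comb, which has bounded mass on our interval. It remains to bound the left side of \eqref{carlson} for this sequence $c$. There are three cases.

If $A\equiv0$ and $K=\infty$, then $|c_k|\lesssim1/(1+|k|)$ and the norm is $O(1)$.

If $A\equiv0$ and $K<\infty$, put $R=T^{1/K}$. Then $b(x,T)=E(x,(Rx)^K)$, so
\[
|b(x,T)-E(0,0)|\lesssim\min(1,R|x|),\qquad|\partial_xb(x,T)|\lesssim\frac R{1+R^2x^2}.
\]
Hence $|c_k|\lesssim R/(R+|k|)$ and $|(\nabla c)_k|\lesssim R/(R^2+k^2)$. The second estimate includes the jumps at $|k|=k_0$, which are exponentially small in $T$. So $\|c\|_{\ell^2}\lesssim R^{1/2}$ and $\|\nabla c\|_{\ell^2}\lesssim R^{-1/2}$, and \eqref{carlson} again gives $O(1)$.

If $A\not\equiv0$, then $A$ has order at least $m$ and $K>m$. Thus $|b(x,T)|\lesssim1$ and $|\partial_xb(x,T)|\lesssim1+T|x|^{m-1}$. For $|k|\asymp R$ this gives
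\[
|c_k|\lesssim\min(1,\Lambda_R),\qquad|(\nabla c)_k|\lesssim\Lambda_R/R,\qquad\text{where }\Lambda_R=R^{-1}+TR^{-m}.
\]
Split $c$ by a smooth dyadic partition of unity. The terms with bounded $k$ contribute $O(1)$. The piece at scale $R$ has $\ell^2$ norm $O(R^{1/2})$, and its differences have $\ell^2$ norm $O(R^{-1/2}\Lambda_R)$. By Parseval and \eqref{carlson}, it contributes $O(\min(R,\Lambda_R)^{1/2})$. The sum over dyadic $R$ is $O(T^{1/(2m+2)})$. This proves \eqref{tv}.

\smallskip
{\it The lower bound.} Let $m<\infty$. Take a branch $\phi$ whose $A$ has order $m$, and fix a determination of it for $x>0$. Then $\phi-A$ has order at least $m+1$. Substitute $s=i/x+i\phi(x)$ and $w=\tau e^{-i\phi(x)}$ into $\Delta$, viewed as a matrix polynomial in $(s,w)$. The result is a singular matrix over the field of convergent Puiseux series. It has a null vector $\xi(x)$, which we normalize so that $\xi(0)$ is finite and non-zero. For large $k>0$ and $s_k=i\omega_k+i\phi(x_k)$, the function $e^{s_kt}\xi(x_k)$ solves \eqref{nde}.

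Fix a non-zero $\chi\in C_c^\infty(1,2)$. Let $T$ be a large integer and $R=T^{1/(m+1)}$. For $t_0\in\{0,T\}$ consider the solution
\[
v(t)=\sum_k\chi(k/R)e^{-it_0A(x_k)}e^{s_kt}\xi(x_k).
\]
For $t=t_1+t'$ with $t_1\in\{0,T\}$ and $t'\in[-r,0]$, we have
\[
v(t)=e^{i\omega_0t}\sum_ka(k/R)\,e^{i(t_1-t_0)A(x_k)+2\pi ikt'},
\]
where
\[
a(k/R)=\chi(k/R)\,e^{it_1(\phi-A)(x_k)+it'\phi(x_k)}\,\xi(x_k).
\]
This formula defines $a$ for real arguments as well. Because $T=R^{m+1}$, the function $a$ is bounded in $C^2$ uniformly in $T$ and $t'$, and $|a|\asymp|\chi|$.

Setting $t'=0$ in $a$ changes the sum by $O(1)$, since $\phi(x_k)=O(1/R)$. By Parseval, $v$ therefore has $L^2$ norm $\asymp R^{1/2}$ on $J=[t_1-r,t_1]$. If $t_1=t_0$, two summations by parts give
\[
|v(t)|\lesssim R\,(1+R\dist(t,\Z))^{-2}.
\]
If $t_1\neq t_0$, the second derivative of the phase with respect to $k$ has size $\asymp TR^{-m-2}=R^{-1}$. Van der Corput's estimate \cite[Theorem 5.9]{Tit} states that a real phase with $|\psi''|\asymp\lambda$ on an interval of length at most $R$ has $|\sum e^{i\psi(k)}|\lesssim R\lambda^{1/2}+\lambda^{-1/2}$ over that interval. With one summation by parts it gives $|v(t)|\lesssim R^{1/2}$.

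These pointwise bounds give upper bounds in every $L^\p(J)$. The inequality $\|v\|_{L^2}^2\leq\|v\|_{L^\p}\|v\|_{L^{\p'}}$ turns them into matching lower bounds, so
\[
\|v\|_{L^\p(J)}\asymp\begin{cases}R^{1-1/\p}&\text{if }t_1=t_0,\\R^{1/2}&\text{if }t_1\neq t_0.\end{cases}
\]
The same estimates hold for $v'/R$, whose amplitude has the additional factor $s_k/R$.

Choose $t_0=T$ if $\p\geq2$, and $t_0=0$ if $\p<2$. Comparing the segments of $v$ at times $0$ and $T$ gives $\|S(T)\|_\p\gtrsim R^\theta=T^{\theta/(m+1)}$. The bound extends to all $t\geq1$, since $\|S(T)\|_\p\lesssim\|S(t)\|_\p$ whenever $T-t$ is non-negative and bounded.
\end{proof}

\end{document}
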